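# Modulation of localized solutions into arbitrary profiles for the Schrödinger equation with logarithmic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be obtained from a localized input of the logarithmic Schrödinger equation by modulating a quadratic potential and the nonlinear coefficient. The known exact solutions move and breathe, but they remain Gaussian. We prove that this rigidity is exceptional. In a fixed self-focusing medium, a Gaussian with an arbitrarily small cubic phase can be brought arbitrarily close to any profile of the same power by the potential alone. There is also a single smooth modulation under which generic inputs come close to every such profile. When both coefficients are free, we find exactly which finite superpositions of Hermite–Gauss modes can be reshaped at will.

***Introduction*** – The logarithmic Schrödinger equation (LSE) goes back to Bialynicki-Birula and Mycielski [1], who found its Gaussian solitary waves. Its Cauchy problem was solved in [2], and the orbital stability of the Gaussian soliton was proved in [3,4].

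Calaça, Avelar, Bazeia and Cardoso [5] let the coefficients vary along the propagation direction. A similarity transformation gave them snake-like and breathing solutions, whose stability they tested numerically. Their method ties the potential to the nonlinearity. Removing this tie does not produce new shapes from a Gaussian input, because quadratic potentials preserve the family of Gaussians [6,7].

Arbitrary reshaping has been achieved with other potentials. The closest result is due to Beauchard, Carles and Pozzoli [8]. They steer any state of the LSE approximately to any other of equal power, in small time, but their controls include a non-quadratic potential. With quadratic potentials the linear equation is not controllable [9], and the invariance of Gaussians rules out a result for all inputs of the LSE.

In the present work we keep exactly the form of the coefficients in [5] and show that arbitrary reshaping is nevertheless typical. The logarithm turns the input's own departure from a Gaussian into the missing non-quadratic potential. The plan of first controlling phases and then transporting the intensity comes from [8,10]; see also the semiclassical approach of [11]. The generation of all polynomial phases from a cubic one recalls [12], where the non-quadratic operation is supplied externally.

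***Theoretical model*** – The equation is

$$i\psi_z=-\psi_{xx}+V\psi+g(z)\,\psi\log|\psi|^2,\qquad V=\delta_1(z)x^2+\delta_2(z)x+\delta_3(z).\tag{1}$$

Norms are those of $L^2(\mathbb R)$, and $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$. We work on the sphere $\mathbb S=\{\|\psi\|^2=\sqrt\pi\}$, which contains $e^{-x^2/2}$. Other powers follow by scaling.

For piecewise constant coefficients and data in $\Sigma$, Eq. (1) has a unique global solution in $L^\infty_{\rm loc}(\Sigma)\cap C(L^2)$, with conserved power [7, Prop. 1.3]. The estimates in that proof give

$$\tfrac{d}{dz}\|\psi\|_\Sigma^2\le C(1+|\delta_1|+|\delta_2|+|g|)\|\psi\|_\Sigma^2 .$$

We also use the inequality $|\mathrm{Im}[(a\log|a|^2-b\log|b|^2)\overline{(a-b)}]|\le2|a-b|^2$ of [2]. For solutions with two sets of coefficients it yields

$$\tfrac{d}{dz}\|\psi-\tilde\psi\|^2\le4|g|\,\|\psi-\tilde\psi\|^2+C\Big(\sum_j|\delta_j-\tilde\delta_j|+|g-\tilde g|\Big),\tag{2}$$

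where $C$ depends on their $\Sigma$ bounds. Hence the flow extends to integrable coefficients and $L^2$ data. It is a homeomorphism of $\mathbb S$ with Lipschitz constant $\exp(2\int|g|\,dz)$. Each output depends continuously on the coefficients in $L^1$.

We consider three classes of smooth modulations:

- **I:** $g\equiv-1$ and $V$ is free.
- **II:** $V\equiv0$ and $g<0$ is free.
- **III:** both $V$ and $g$ are free, and $g$ may change sign.

Within a class, let $\Omega(\psi_0)$ be the closure of the set of outputs $\psi(Z)$, over all modulations and all lengths $Z$. We call $\psi_0$ *universal* if $\Omega(\psi_0)=\mathbb S$. We call a map $T$ *available* if $T\psi\in\Omega(\psi)$ for all $\psi$. By continuity of the flows, $\chi\in\Omega(\psi)$ implies $\Omega(\chi)\subset\Omega(\psi)$. In particular, available maps can be composed.

The basic maps are the *flight* and the *kick*,

$$U_t=e^{it\partial_x^2},\qquad N_s\psi=\psi\,e^{is\log|\psi|^2}.$$

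Flights are unitary. In polar coordinates a kick is a shear, so its Lipschitz constant is at most $1+2|s|$.

In class II, $U_t$ with $t>0$ is available by letting $g\to0$. The kick $N_s$ with $s>0$ is available by taking $g=-s/h$ on $[0,h]$. Indeed, after rescaling $z$ by $h$, the dispersion adds only a term $2h\|\psi_x\|\|\tilde\psi_x\|$ to the comparison (2) with the dispersionless flow. In class III the same argument gives every real $s$.

For class I we use the transformation of [5]:

$$\psi=\sqrt\alpha\,e^{i\eta}\,\Phi(\alpha x+\beta,\tau),\qquad \tau_z=\alpha^2,\qquad \eta=-\frac{\alpha_z}{4\alpha}x^2-\frac{\beta_z}{2\alpha}x+\gamma .\tag{3}$$

It maps solutions of $i\Phi_\tau=-\Phi_{\zeta\zeta}+G\Phi\log|\Phi|^2$ to solutions of (1), with

$$g=G\alpha^2,\qquad V=-\eta_z-\eta_x^2-g\log\alpha .$$

This remains true when $G$ depends on $\tau$. Take $G(\tau)<0$, equal to $-1$ near both ends, and set $\alpha=|G|^{-1/2}$ and $\beta=\gamma=0$. Then $g\equiv-1$, $\delta_2=0$, and $\psi=\Phi$ at both ends. Thus every map available in class II is available in class I.

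Short pulses of $V$ also make $e^{iq(x)}$ available in class I, for every real quadratic $q$. Since $(U_te^{-ix^2/2t})^4$ is a constant phase, backward flights are available too. These maps generate all *Gaussian unitaries*, that is, all metaplectic operators and phase-space displacements.

Call a smooth function *tempered* if it and all its derivatives grow at most polynomially. A state is *regular* if it is a Schwartz function of the form $e^{u/2+i\varphi}$, with $u,\varphi$ real and tempered. We write $\rho=e^u$ for its intensity. Regular states are dense in $\mathbb S$: to an element of $C_c^\infty$, add a small complex multiple of $e^{-x^2}$ chosen to avoid zeros, and normalize.

Our first lemma shows that it suffices to control the phase at one intensity profile.

**Lemma 1.** *Let $\sqrt\rho\in\mathbb S$ be regular and let $\mathcal V\subset\mathbb S$ be open and nonempty. There are a smooth real $\Theta$ and $\varepsilon,s>0$ such that $N_sU_\varepsilon(\sqrt\rho\,e^{i\Theta})\in\mathcal V$.*

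*Proof.* Fix a target in $\mathcal V$ and a small $\mu>0$. Approximate the target within $\mu$ by a step function $\sum c_j\mathbf 1_{I_j}$. Take the $I_j$ to be disjoint compact intervals, $c_j\ne0$, and the total power in $(\sqrt\pi-\mu^2,\sqrt\pi)$.

Matching cumulative powers gives an increasing diffeomorphism $X_0(y)$, equal to $y$ for large $|y|$, with $\rho(X_0)X_0'=|c_j|^2$ near $I_j$. There, $X_0$ solves

$$\big(u(X)+\log X'\big)'=\frac{X-y}{2\kappa}\tag{4}$$

with $\kappa=\infty$. For large finite $\kappa>0$, solve (4) near each $I_j$ with the Cauchy data of $X_0$, and glue the solutions to $X_0$ with cutoffs. This gives a diffeomorphism $X$ for which $\rho_1=\rho(X)X'$ is as close as we wish to $|c_j|^2$ on $I_j$. Fix such a $\kappa$.

Choose $S^{\rm in}$ with derivative $(X^{-1}(x)-x)/2$. The rays $(1-t)x+tX^{-1}(x)$ do not cross for $0\le t\le1$. So $S_t+S_x^2=0$ has a smooth solution starting at $S^{\rm in}$. Its final value $S^{\rm out}$ has derivative $(y-X(y))/2$. By (4),

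$$S^{\rm out}+\kappa\log\rho_1=k_j\quad\text{on }I_j,$$

for some constants $k_j$.

Put $\Theta=\theta+S^{\rm in}/\varepsilon$, where $\theta=\sum\theta_j\chi_j$. Here $\theta_j\in[0,2\pi)$, and the $\chi_j$ are fixed cutoffs with disjoint supports, equal to 1 near $X(I_j)$. With $\mathcal T=\partial_t+2S_x\partial_x+S_{xx}$, solve

$$\mathcal Ta_0=0,\quad a_0(0)=\sqrt\rho\,e^{i\theta},\qquad \mathcal Ta_1=i\partial_x^2a_0,\quad a_1(0)=0.$$

Then $(a_0+\varepsilon a_1)e^{iS/\varepsilon}$ solves $i\psi_t=-\varepsilon\psi_{xx}$ up to $O(\varepsilon^2)$ in $L^2$, uniformly in the $\theta_j$. At $t=1$ it therefore equals $U_\varepsilon(\sqrt\rho\,e^{i\Theta})+O(\varepsilon^2)$.

On the rays starting near $X(I_j)$, the function $e^{-i\theta_j}a_0$ is real and $e^{-i\theta_j}a_1$ is imaginary. Hence $|a_0+\varepsilon a_1|^2=\rho_1+O(\varepsilon^2)$ on $I_j$ at $t=1$.

Now apply $N_{\kappa/\varepsilon}$, which enlarges the error only to $O(\varepsilon)$. On $I_j$ the output is

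$$\sqrt{\rho_1}\,e^{i(\theta_j+k_j/\varepsilon)}+O(\varepsilon).$$

Choose $\theta_j\equiv\arg c_j-k_j/\varepsilon \pmod{2\pi}$. By conservation of power, the output has norm $O(\mu)$ outside the intervals. It is thus within $O(\mu)$ of the target. ∎

To produce phases, write $\psi=\exp(u/2+iS/\varepsilon)$, with primes denoting $\partial_x$. The flight $U_{\varepsilon t}$ becomes

$$u_t=-2S''-2u'S',\qquad S_t=-S'^2+\varepsilon^2\big(u''/2+u'^2/4\big).\tag{5}$$

The maps $N_{s/\varepsilon}$ and $e^{iq/\varepsilon}$ become $S\mapsto S+su$ and $S\mapsto S+q$. The next lemma justifies computing with these rules in formal power series.

**Lemma 2.** *Let $\varepsilon=\pm h^k$ with $k\ge1$. Apply a fixed finite sequence of maps $U_{\varepsilon t_j}$, $N_{s_j/\varepsilon}$, $e^{iq_j/\varepsilon}$ to $\exp(u/2+iS/\varepsilon)$, where $e^{u/2}$ is regular. Assume that $t_j,s_j,q_j$ and the initial $S$ are polynomials in $h$, the last with tempered coefficients. Suppose that, as formal series in $h$, $S=O(h)$ at the start of every flight and $S=\varepsilon\Theta+O(\varepsilon h)$ at the end. Then the true output tends to $e^{u/2+i\Theta}$ in $L^2$ as $h\to0$.*

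*Proof.* Since $S=O(h)$ during flights, (5) is solved order by order by integration in $t$. All coefficients are tempered, and the leading coefficient of $u$ never changes.

Truncate the series at order $M$, obtaining $u^M,S^M$, and set

$$\psi^M=\chi(h^bx)\exp(u^M/2+iS^M/\varepsilon).$$

Here $\chi\in C_c^\infty$ equals 1 near 0. The exponent $b>0$ is so small that $|u^M-u|\le1$ on the support for small $h$. Thus $|\psi^M|\le Ce^{u/2}$.

Because $e^{u/2}$ decays rapidly, all terms caused by the cutoff are $O(h^\infty)$. Each map therefore introduces an $L^2$ error $O(h^{M+1-k})$. Flights and quadratic phases preserve earlier errors, while each kick multiplies them by $O(h^{-k})$. With $m$ kicks, the total error tends to zero once $M>(m+1)k$. Finally, $\psi^M\to e^{u/2+i\Theta}$ by dominated convergence. ∎

***Analytical results*** – We treat the three classes in turn. The Hermite polynomials are denoted by $H_n$.

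***Case #1*** – We begin with the fixed self-focusing medium. The input has the same intensity as the soliton of [5].

**Theorem 1.** *Let $\varphi$ be a real polynomial with $\int\varphi H_3e^{-x^2}dx\ne0$. Then $e^{-x^2/2+i\varphi}$ is universal in class I. In particular, $e^{-x^2/2+icx^3}$ is universal for every $c\neq0$.*

*Proof.* Let $R$ be the set of real polynomials $p$ such that $e^{-x^2/2+ip}\in\Omega(e^{-x^2/2+i\varphi})$. It is stable under adding quadratics and under limits in bounded degree. We show that it contains all real polynomials.

Apply $U_\varepsilon$, then $N_{\sigma/\varepsilon}$, then $e^{i\sigma x^2/\varepsilon}$ to $\exp(-x^2/2+iS/\varepsilon)$, with $S=O(h)$. We choose the sign of $\varepsilon$ so that $\sigma/\varepsilon>0$. All three maps are then available.

Dropping the $\varepsilon^2$ term in (5) changes the formal series by $O(\varepsilon^2)$. The remaining system is solved along the rays $y=x+2S'(x)$. After the flight, the scaled phase at $y$ is $S+S'^2$ and the log-intensity is $-x^2-\log(1+2S'')$. The final scaled phase at $y$ is therefore

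$$E=(1+\sigma L)S+(1+4\sigma)S'^2+\sigma\big[2S''-\log(1+2S'')\big],\tag{6}$$

evaluated at $x$, where

$$L=4x\partial_x-2\partial_x^2,\qquad LH_j=4jH_j .$$

Since $y=x+O(h)$, Lemma 2 gives the following rule. If $S/\varepsilon\in R$ for all small $h$ and $E=\varepsilon\Theta+O(\varepsilon h)$, then $\Theta\in R$.

*Step 1: existing modes can be adjusted independently.* Taking $k=1$ and $S=\varepsilon p$ shows that $(1+\sigma L)R\subset R$ for every real $\sigma$.

Let $p=\sum_{j\in J}p_jH_j\in R$, where all $j\ge3$ and all $p_j\ne0$. For arbitrary reals $c_j$, apply to $p$ the operator

$$(1+\Lambda L)\prod_{j\in J}\Big(1-\frac{L}{4j+c_j/\Lambda}\Big).$$

As $\Lambda\to\infty$, its eigenvalue on $H_l$, $l\in J$, tends to $c_l\prod_{j\ne l}(1-l/j)$. This limit is arbitrary, so $R$ contains the span of $\{H_j:j\in J\}$. By the hypothesis on $\varphi$, $R$ contains all polynomials of degree at most 3.

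*Step 2: a resonance creates every higher mode.* We solve $E=0$ with formal series

$$S^*=\sum_{m\ge1}h^mS_m,\qquad S_1=H_3,\qquad \sigma^*=-\tfrac1{12}+\sum_{m\ge1}h^m\sigma_m .$$

The order $h$ vanishes because $LH_3=12H_3$. At order $h^m$, $m\ge2$, the equation is

$$(1-L/12)S_m+12\sigma_{m-1}H_3=r_m,$$

where $r_m$ depends only on earlier coefficients. By induction, $r_m$ has degree at most $m+2$. The operator $1-L/12$ multiplies $H_j$ by $1-j/3$, and $\sigma_{m-1}$ absorbs the $H_3$ component. So there is a solution with $\deg S_m\le m+2$.

Let $a_m$ be the coefficient of $x^{m+2}$ in $S_m$. Only $\tfrac23S'^2$ contributes to that degree in $r_m$. This gives

$$a_1=8,\qquad (m-1)a_m=2\sum_{j+l=m}(j+2)(l+2)a_ja_l .$$

Consequently $a_m>0$, and $S_m$ has degree exactly $m+2$.

*Step 3: induction on the degree.* Suppose that $R$ contains all polynomials of degree less than $n$, where $n\ge4$. Put $k=n-2$ and $\varepsilon=-h^k$. For real $b$ and $\deg p<n$, take

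$$S=\sum_{m<k}h^mS_m+h^kp,\qquad \sigma=-\tfrac1{12}+\sum_{m<k}h^m\sigma_m+bh^{k-1}.$$

Then $\deg S<n$, so $S/\varepsilon\in R$. Comparison with $(S^*,\sigma^*)$ gives

$$E=h^k\big[(1-L/12)(p-S_k)+12bH_3\big]+O(h^{k+1}).$$

The bracket has a nonzero $H_n$ component by Step 2. We can choose $p$ and $b$ so that its components $H_3,\dots,H_{n-1}$ are nonzero too. Its negative belongs to $R$, and Step 1 completes the induction.

Polynomials approximate every smooth real $\Theta$ locally uniformly. By dominated convergence, $e^{-x^2/2+i\Theta}$ belongs to $\Omega(e^{-x^2/2+i\varphi})$. Lemma 1 proves the theorem. ∎

***Case #2*** – In Theorem 1 the modulation depends on the target. For generic inputs, one modulation serves all targets at once.

**Theorem 2.** *There is a smooth $g(z)<0$ on $[0,\infty)$ such that, with $V\equiv0$, a dense $G_\delta$ set of inputs in $\mathbb S$ have trajectories dense in $\mathbb S$. The same holds with $g\equiv-1$ for a suitable smooth $V=\delta_1(z)x^2+\delta_3(z)$.*

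*Proof.* Let $\mathcal U,\mathcal V\subset\mathbb S$ be open and nonempty. We first find a flow of class II that sends a point of $\mathcal U$ into $\mathcal V$.

Choose a regular $\psi=e^{u/2+i\varphi}\in\mathcal U$. Lemma 1 provides $\Theta$ and $T=N_sU_\varepsilon$ with $T(e^{u/2+i\Theta})\in\mathcal V$. For $\lambda>0$, define

$$r\equiv\Theta-\varphi-\lambda u\pmod{2\pi},$$

with $r\in[-2\pi,0)$ for $x<x_0$ and $r\in(0,2\pi]$ for $x\ge x_0$. By the intermediate value theorem, some $x_0$ puts $\psi_\lambda=\psi e^{r/2\lambda}$ on $\mathbb S$. As $\lambda\to\infty$,

$$\psi_\lambda\to\psi,\qquad N_\lambda\psi_\lambda=e^{r/2\lambda}e^{u/2+i\Theta}\to e^{u/2+i\Theta}.$$

For large $\lambda$ we thus have $\psi_\lambda\in\mathcal U$ and $TN_\lambda\psi_\lambda\in\mathcal V$. The map $TN_\lambda$ is available in class II, which proves the claim. By (2), we may take $g=-1$ near both ends.

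We now follow Birkhoff's category argument. List all pairs $(\mathcal U_k,\mathcal V_k)$ from a countable base of $\mathbb S$, each infinitely often. Construct $g$ by alternating unit intervals on which $g=-1$ with blocks given by the claim. The flow already constructed is a homeomorphism. We can therefore choose the $k$th block so that the total flow $F_k$ satisfies $F_k\mathcal U_k\cap\mathcal V_k\ne\emptyset$.

For each basic set $\mathcal V$, the set $\bigcup_kF_k^{-1}\mathcal V$ is open and dense. Baire's theorem gives the first assertion. Transformation (3) realizes the same maps $F_k$ with $g\equiv-1$ and leaves the unit intervals unchanged. This gives the second assertion. ∎

***Case #3*** – With both coefficients free, universality can be read from the intensity. Below, constant functions count as periodic.

**Theorem 3.** *Let $\psi_0\in\mathbb S$ be regular, with $u=\log|\psi_0|^2$ real analytic. If $u''$ is not periodic and $u$ is not mirror symmetric about any point, then $\psi_0$ is universal in class III.*

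*Proof. Step 1: commutators produce phases.* Let $A$ be the vector field (5) with $\varepsilon=0$, and let $B=(0,u)$. In the canonical variables $(\rho,S)$, they are the Hamiltonian fields of $\int\rho S'^2$ and $-\int\rho(u-1)$. Let $\mathfrak L$ be the Poisson algebra generated by these two functionals. Integrals are understood modulo total derivatives, since we use only their variational derivatives.

Let $Y=(Y_1,Y_2)$ be a Lie monomial of length $k$ in $A$ and $B$, and let $c$ be real. A nested group commutator of their flows, with times proportional to $h$, acts formally as

$$\mathrm{id}+ch^kY+O(h^{k+1}).$$

Implement it by flights and kicks with $\varepsilon=h^k$, starting from $S=\varepsilon\varphi$, where $\varphi$ is the phase of $\psi_0$. The final series is

$$S=\varepsilon\big[\varphi+cY_2(u,0)\big]+O(\varepsilon h).$$

By Lemma 2, $e^{icY_2(u,0)}\psi_0\in\Omega(\psi_0)$. This state is regular and has the same intensity, so we can repeat the operation and add phases.

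Let $\mathcal M$ be the closure, for local convergence in measure, of the span of the constants and the functions $(\delta F/\delta\rho)|_{S=0}$, $F\in\mathfrak L$. By dominated convergence, $e^{i\Theta}\psi_0\in\Omega(\psi_0)$ for all $\Theta\in\mathcal M$. By Lemma 1, it remains to show that $\mathcal M$ contains every real measurable function.

*Step 2: explicit elements of $\mathcal M$.* Write $w=u''$. Along $A$ we have

$$\frac d{dt}\int\rho(u-1)=-2\int\rho S'',\qquad \frac d{dt}\int\rho\,(S'')^j=-2j\int\rho\,(S'')^{j+1}.$$

Along $B$, $\rho$ is fixed and $\partial_tS''=w$. Hence $\int\rho w^j\in\mathfrak L$ for all $j\ge1$. For every polynomial $f$, the variational derivative of $\int\rho f(w)$ therefore belongs to $\mathcal M$. It equals

$$m_0=w'^2f'''(w)+(w''+2u'w')f''(w)+(w+u'^2)f'(w)+f(w).$$

Suppose that $F(\rho)\in\mathfrak L$ has variational derivative $m$. Differentiating along $A$ and then along $B$ gives $-2\int m\rho''\in\mathfrak L$. By symmetry of the second variation, the variational derivative of $\int m\rho''$ is $(\partial_x^2+D)m$. Here $D$ is the derivation along the heat flow, $Du=u''+u'^2$. Thus

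$$m_n=(\partial_x^2+D)^nm_0=\sum_{j=0}^{2n+3}c_{n,j}(x)f^{(j)}(w)\in\mathcal M,\tag{7}$$

with $c_{n,j}$ independent of $f$.

Put $a_n=c_{n,2n+3}$ and $b_n=c_{n,2n+2}$. They satisfy

$$a_{n+1}=w'^2a_n,\qquad b_{n+1}=w'^2b_n+2a_n'w'+a_n(w''+Dw),$$

where $Dw=w''+2u'w'+2w^2$. The solution is

$$a_n=w'^{\,2n+2},\qquad b_n=w'^{\,2n}\big[(2n+2)u'w'+(2n^2+4n+1)w''+2nw^2\big].\tag{8}$$

*Step 3: the terms of (7) can be separated.* The idea is that of Lusin-type theorems for derivatives [13]. By polynomial approximation on compact sets, (7) holds for every smooth $f$.

Fix $j$ and a continuous function $a$. On each interval $[y_l,y_{l+1}]$ of a fine partition, put

$$f(y)=a(y_l)(y-y_l)^j/j!\,,$$

and join the pieces smoothly on a set of small total length. Outside that set, $f^{(j)}$ is close to $a$, the lower derivatives are small, and the higher ones vanish. Since $w$ is analytic and nonconstant, $w'\neq0$ almost everywhere. The preimage of the joining set under $w$ therefore has small measure on each bounded interval. Passing to the limit gives

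$$a(w)\,c_{n,j}\in\mathcal M .\tag{9}$$

By (8) and $c_{0,0}=1$, $\mathcal M$ contains all polynomials in $J=(w,w'^2)$. Hence it contains all Borel functions of $J$.

*Step 4: separation of points.* Consider the pairs $x\ne y$ with $J(x)=J(y)$ and $w'(x)\neq0$. The isolated pairs form a countable set.

Near any such pair, $w(y)=w(x)$ defines an analytic function $y(x)$. If the pair is not isolated, then $y'^2=1$ on a set with an accumulation point, and hence identically. By analyticity, $w$ is then invariant under a translation or a reflection. Translations are excluded by hypothesis, and so are two distinct reflections. Two possibilities remain.

If $w$ has no mirror symmetry, $J$ is injective outside a countable set. Every measurable function then agrees almost everywhere with a Borel function of $J$, and we are done.

Otherwise, place the unique center of symmetry of $w$ at 0. The same reasoning on a half-line shows that $\mathcal M$ contains all even measurable functions. Also $u=u_{\rm even}+cx$, with $c\ne0$ because $u$ is not symmetric. By (8), the odd part of $b_n$ is $(2n+2)c\,w'^{\,2n+1}$. By (9), $\mathcal M$ contains $w'$ times every polynomial in $J$, and hence $w'$ times every even measurable function. These products are all the odd functions. ∎

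We can now classify a dense family of inputs completely. Call $\psi$ *symmetric* if $e^{-ikx}\psi(a+x)$ is even or odd for some real $a,k$. Every Gaussian is symmetric, and Gaussian unitaries preserve this property.

**Corollary.** *A finite superposition $\psi_0=\sum_{n\le N}c_nH_n(x)e^{-x^2/2}\in\mathbb S$ is universal in class III if and only if it is not symmetric.*

*Proof.* In the frame following a classical trajectory of $V$, Eq. (1) is invariant under reflection. By uniqueness, symmetric states remain symmetric. Their intensities lie in the closed proper set of mirror-symmetric intensities of power $\sqrt\pi$. So they are not universal.

Suppose now that $\psi_0$ is not symmetric, and take $c_N\ne0$. Phase-space rotations are available. They turn $\psi_0$ into

$$\psi_\omega=P(x,\omega)e^{-x^2/2},\qquad P=\sum c_n\omega^nH_n(x),\qquad|\omega|=1 .$$

The zeros of such wave functions are studied in [14]. We claim that $P$ has a real zero for only finitely many $\omega$.

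If not, the resultant in $x$ of $P$ and $P^*=\sum\bar c_n\omega^{-n}H_n$ vanishes identically. They then share a nonconstant monic factor whose coefficients are Laurent polynomials in $\omega$. The roots of $P$ stay bounded as $\omega\to\infty$, and those of $P^*$ stay bounded as $\omega\to0$. The coefficients of the common factor are therefore constant. Hence there is an $x_0$ with $c_nH_n(x_0)=0$ for all $n$.

Both parities occur in $\psi_0$, so some $H_{2a}$ and $H_{2b+1}$ share a zero, which is necessarily nonzero. Schur [15] proved that the nonconstant $H_{2a}(x)$ and $H_{2b+1}(x)/x$, as polynomials in $x^2$, are irreducible over $\mathbb Q$. This forces $a=b$. Consecutive Hermite polynomials have no common zero, so the claim follows.

Next suppose that $|\psi_\omega|^2$ is mirror symmetric for all but finitely many $\omega$. These intensities are the distributions of the rotated position operators. Displace $\psi_0$ so that its mean position and momentum vanish. Then $\langle\psi_0,e^{i(ax+bp)}\psi_0\rangle$, with $p=-i\partial_x$, is even in $(a,b)$. This function determines a state up to a phase. So the displaced state is even or odd, a contradiction.

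We may thus choose $\omega$ for which $\psi_\omega$ has no real zero and its intensity is not mirror symmetric. This state is regular. Moreover, $u''+2=(\log|P|^2)''$ is a nonzero rational function that vanishes at infinity, so $u''$ is not periodic. Theorem 3 applies. ∎

***Stability analysis*** – The modulations of [5] are those obtained from (3) with constant $G$, which we take to be $-1$. They behave in the opposite way.

Write (3) as $\psi(z)=T(z)\Phi(\tau(z))$. The operator $T(z)$ is unitary, and $\Phi$ solves the unmodulated equation. Ardila [4] proved that $e^{-\zeta^2/2}$ is orbitally stable, modulo phases and translations, in the energy space. That space contains $\Sigma$ continuously. It follows at once that for each $\mu>0$ there is a $\mu'>0$ such that

$$\|\Phi(0)-e^{-\zeta^2/2}\|_\Sigma<\mu'\quad\Longrightarrow\quad\sup_z\inf_{\theta,y}\big\|\psi(z)-T(z)e^{i\theta-(\zeta-y)^2/2}\big\|<\mu .$$

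The same $\mu'$ works for every smooth choice of $\alpha>0$, $\beta$ and $\gamma$.

This includes the third example of [5], reported there as unstable. In all three examples of that work, $\alpha(0)=1$, $\beta(0)=0$ and $\tau\le z$. The same amplitude noise therefore produces the same $\Phi$ in each. A decay by $z=20$ in the third example would have to appear by $z=20$ in the first. The two numerical verdicts cannot both describe Eq. (1).

Once the tie between $V$ and $g$ is removed, this stability can fail completely. The modulations of Theorem 2 still have exact Gaussian solutions, yet every neighborhood of those contains inputs with dense trajectories.

Reshaping does have a minimal cost. Let $d(z)$ be the distance from $\psi(z)$ to the Gaussians in $\mathbb S$. Their invariance and (2) give

$$d(Z)\le d(0)\exp\Big(2\int_0^Z|g|\,dz\Big).$$

In class I, bringing $e^{-x^2/2+icx^3}$ to a fixed positive distance from the Gaussians thus requires $Z\ge\frac12\log(1/|c|)-O(1)$.

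***Conclusion*** – The coefficients used in [5] to move and compress a Gaussian suffice to produce every profile of the same power, to any accuracy in $L^2$. In a fixed self-focusing medium this holds for explicit inputs arbitrarily close to the Gaussian, and for generic inputs under a single modulation. With a sign-changing nonlinearity it holds for every nonsymmetric finite superposition of Hermite–Gauss modes.

The modulations constructed here may be large, and we give no upper bound on their length. A classification of all universal inputs in $L^2$ remains open, as does Theorem 3 for a nonlinearity of fixed sign.
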